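\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\title[Regularity and normality of components]{Components of module varieties over tilted algebras are regular in codimension one, but need not be normal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\let\Im=\undefined
\let\mod=\undefined
\DeclareMathOperator{\Im}{Im}
\DeclareMathOperator{\mod}{mod}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\bdim}{\mathbf{dim}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

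\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbB}{\mathbb{B}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbL}{\mathbb{L}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbV}{\mathbb{V}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\ol}{\overline}

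\begin{document}

\begin{abstract}
We prove that all irreducible components of all module varieties over piecewise hereditary algebras and over shod algebras are regular in codimension one. This is optimal already for orbit closures of directing modules: we construct an indecomposable directing module whose orbit closure is singular in codimension two, and is neither normal nor Cohen--Macaulay. Over tame algebras, orbit closures of arbitrary directing modules are regular in codimension two, and in characteristic zero they are normal with rational singularities.
\end{abstract}

\maketitle

We work over an algebraically closed field $k$, of arbitrary characteristic unless stated otherwise. Algebras are basic and finite-dimensional, modules are finite-dimensional left modules, and points of schemes are closed points. We write $[i,j]$ for $\{l\in\bbZ \mid i\le l\le j\}$.

\section*{Introduction and the main results}

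The modules of dimension vector $\bd$ over an algebra $\Lambda$ form an affine variety $\mod_\Lambda^{\bd}(k)$. The isomorphism class of a module $M$ is an orbit $\calO(M)$ of the base change group $\GL_{\bd}$, and if $M$ is directing, then $\ol{\calO(M)}$ is an irreducible component. A variety is called regular in codimension $n$ if its singular locus has codimension greater than $n$.

Bobi\'nski and Zwara~\cite{BZ06} proved that $\ol{\calO(M)}$ is normal and Cohen--Macaulay if $M$ is an indecomposable directing module over a tame algebra. For decomposable directing modules over tame algebras normality is known when $\mod_\Lambda^{\bd}(k)$ is irreducible~\cite{B02}. As a step towards normality in general, Bobi\'nski~\cite{B07} showed that the orbit closure of every directing module is regular in codimension one. The same property was later obtained for three other classes of components:
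\begin{itemize}
\item the components for dimension vectors of indecomposable modules over tame quasi-tilted algebras~\cite{B08a};
\item the orbit closures of canonical tilting modules over shod algebras~\cite{B08b};
\item the closures of the sets of periodic modules over concealed canonical algebras~\cite{BZ16}.
\end{itemize}

Our first theorem contains these four results on codimension one. It shows that no assumption on the component, the dimension vector or the representation type is needed. Recall that tilted and quasi-tilted algebras are both piecewise hereditary and shod.

\begin{theorem}\label{thm_one}
Let $\Lambda$ be a piecewise hereditary algebra or a shod algebra. Then, for every $\bd$, every irreducible component of $\mod_\Lambda^{\bd}(k)$ is regular in codimension one.
\end{theorem}

Next we show that this conclusion cannot be strengthened. In particular, the extension of~\cite{BZ06} to arbitrary algebras, proposed in~\cite{B07}, is false.

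\begin{theorem}\label{thm_two}
There is a tilted algebra with an indecomposable directing module $M$ of dimension vector $(1,1,1,2,2,4,4)$ such that $\ol{\calO(M)}$ has a singularity smoothly equivalent to that of two planes in $k^4$ meeting in a single point. Hence $\ol{\calO(M)}$ is not regular in codimension two, not unibranch, not normal, and not Cohen--Macaulay.
\end{theorem}

Nonnormal orbit closures were first found by Zwara~\cite{Z03}, but the module in his example has self-extensions, so it is not directing. Over tame algebras directing modules behave better.

\begin{theorem}\label{thm_three}
Let $M$ be a directing module, not necessarily indecomposable, over a tame algebra.
\begin{enumerate}
\item $\ol{\calO(M)}$ is regular in codimension two.
\item If $k$ has characteristic zero, then $\ol{\calO(M)}$ is normal and has rational singularities. In particular, it is Cohen--Macaulay.
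\end{enumerate}
\end{theorem}

The bound in~(1) is sharp. For the quiver $\bullet\to\bullet\to\bullet$ with the zero relation, the sum of the two indecomposable modules of length two is directing, and its orbit closure is the three-dimensional cone $a_1b_1+a_2b_2=0$. We do not settle whether normality holds for all decomposable directing modules over tame algebras in positive characteristic.

Section~\ref{sect_prel} contains the background on algebras and modules. In Section~\ref{sect_slice} we construct slices in module schemes. In Section~\ref{sect_hom} we relate them to schemes of homomorphisms between representations of a quiver without relations. The last three sections contain the proofs of the theorems.

The proofs run as follows. As in~\cite{B07}, we write a module over a tilted algebra as $U\oplus V$ according to the split torsion pair. Instead of estimating the tangent space at $U\oplus V$, we describe a whole neighbourhood: up to smooth factors it consists of the triples $(U',V',\xi)$ with $\xi\in\Ext^1_\Lambda(V',U')$. Every component of this space is generically a vector bundle over its intersection with $\{\xi=0\}$, which leads to Theorem~\ref{thm_one}. Tilting turns $\xi$ into a homomorphism of quiver representations; this extends Bongartz's geometric version of tilting~\cite{Bon94}. In the resulting model Theorem~\ref{thm_two} is a calculation with $2\times2$ matrices, and jets can be counted by means of the Smith normal form, which gives Theorem~\ref{thm_three}. The use of jets to detect rational singularities is due to Musta\c{t}\u{a}~\cite{M01}; see~\cite{Bud} for an application to moment maps of quivers.

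Our reference for tilting theory and for unexplained terminology is~\cite{ASS}.

\section{Preliminaries on modules and their varieties}\label{sect_prel}

Let $\Lambda$ be the path algebra of a quiver $\Delta$ with relations. An arrow $\alpha$ goes from $s_\alpha$ to $t_\alpha$. We use the notation of~\cite{B07}. Thus $[V,U]$ and $[V,U]^n$ are the dimensions of $\Hom_\Lambda(V,U)$ and $\Ext^n_\Lambda(V,U)$, and
\[
\bbV^{V,U}=\prod_{a\in\Delta_0}\Hom_k(V_a,U_a),\qquad
\bbA^{V,U}=\prod_{\alpha\in\Delta_1}\Hom_k(V_{s_\alpha},U_{t_\alpha}).
\]
The map
\[
\partial^{V,U}:\bbV^{V,U}\to\bbA^{V,U},\qquad h\mapsto(U_\alpha h_{s_\alpha}-h_{t_\alpha}V_\alpha),
\]
has kernel $\Hom_\Lambda(V,U)$, and we denote its image by $\bbB^{V,U}$. Let $\bbZ^{V,U}$ be the space of $Z\in\bbA^{V,U}$ for which the matrices $\left[\begin{smallmatrix}U_\alpha&Z_\alpha\\0&V_\alpha\end{smallmatrix}\right]$ satisfy the relations. Then $\Ext^1_\Lambda(V,U)=\bbZ^{V,U}/\bbB^{V,U}$.

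Let $\mod_\Lambda^{\bd}$ be the module scheme. Its tangent space at $N$ is $\bbZ^{N,N}$, and the differential of the orbit map has image $\bbB^{N,N}$. If $[N,N]^1=0$, then $\calO(N)$ is open. If $[N,N]^2=0$, then the scheme is smooth at $N$ (see~\cite{Ge} for these facts). If $N\in\ol{\calO(M)}\setminus\calO(M)$, then $[M,M]<[N,N]$. For a subcategory $\calC$ of $\mod_\Lambda$ we write $\calC^{\bd}$ for the set of points of $\mod_\Lambda^{\bd}$ lying in $\calC$.

Irreducible components and closures carry the reduced structure. Two pointed varieties are \emph{smoothly equivalent} if a third one maps to both by smooth morphisms of pointed varieties. This relation preserves the local codimension of the singular locus. It also preserves the properties of being regular, normal, unibranch or Cohen--Macaulay, and of having rational singularities. Smooth morphisms are open, so taking preimages under them commutes with taking closures.

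An algebra is \emph{piecewise hereditary} if each of its blocks is derived equivalent to a hereditary algebra or to the category of coherent sheaves on a weighted projective line. By Happel's theorem~\cite{H01} this class contains the quasi-tilted algebras. An algebra is \emph{shod} if each indecomposable module has projective or injective dimension at most one. By~\cite{BuZh}, a connected shod algebra which is not quasi-tilted is the endomorphism algebra of a two-term silting complex over a hereditary algebra.

Consequently, for each block $\Lambda$ of an algebra in Theorem~\ref{thm_one}, we can regard $\mod_\Lambda$ as the heart of a bounded $t$-structure on $D^b(\calA)$, where one of the following holds.
\begin{itemize}
\item[(a)] $\calA$ is $\mod_H$ for a hereditary algebra $H$, or the category of coherent sheaves on a weighted projective line, and the embedding comes from an equivalence $D^b(\mod_\Lambda)\simeq D^b(\calA)$.
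\item[(b)] $\calA=\mod_H$ for a hereditary algebra $H$, and the objects of the heart have cohomology in two fixed consecutive degrees.
\end{itemize}
Put $\calC_i=\mod_\Lambda\cap\,\calA[i]$. There are finitely many simple modules, so after a shift we may assume that $\calC_i=0$ for $i\notin[1,r]$, with $r=2$ in case~(b). Since $\calA$ is hereditary, each module $N$ is a direct sum $N^1\oplus\dots\oplus N^r$ with $N^i\in\calC_i$. We call $(\bdim N^1,\dots,\bdim N^r)$ the \emph{type} of $N$.

\begin{lemma}\label{lem_layers}
Let $U\in\calC_i$ and $V\in\calC_j$, where $i<j$.
\begin{enumerate}
\item $[V,U]=[U,V]^1=0$ and $[U,U]^2=[V,V]^2=0$.
\item If $0\to U\to W\to V\to0$ is exact and does not split, then $j=i+1$, and the types of $W$ and $U\oplus V$ differ exactly in positions $i$ and $i+1$.
\item The sets $\calC_l^{\bd}$ are open in $\mod_\Lambda^{\bd}$ for all $l$ and $\bd$.
\end{enumerate}
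\end{lemma}

\begin{proof}
Write $U=X[i]$ and $V=Y[j]$. The groups $\Hom$ and $\Ext^1$ of a heart are computed in $D^b(\calA)$, and $\Ext^2$ embeds into $\Hom(-,-[2])$. This gives~(1).

In~(2) the class of the sequence is a nonzero map $Y[j]\to X[i+1]$. So $j=i+1$, the class comes from a nonzero map $f:Y\to X$, and $W\simeq(\Coker f)[i]\oplus(\Ker f)[i+1]$. The two entries of the type change by plus or minus the class of $\Im f$, which is nonzero in $K_0(\calA)=K_0(\Lambda)$.

We prove~(3), first in case~(b). Up to sign, the total dimension of $H$-modules is a linear form $\theta$ on $K_0(\Lambda)$ which is positive on the nonzero objects of $\calC_1$ and negative on those of $\calC_2$. By~(1), $\calC_1$ is closed under submodules and $\calC_2$ under quotients. Hence $N\in\calC_1$ if and only if $N$ has no submodule with $\theta<0$, and $N\in\calC_2$ if and only if $N$ has no quotient with $\theta>0$. These conditions are open, since having a submodule of a given dimension vector is a closed condition.

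In case~(a), for a fixed $K\in D^b(\calA)$ the conditions $\Hom(K,N)=0$ and $\Hom(N,K)=0$ are open in $N$. This is seen by replacing $K$ with a complex of projective, respectively injective, $\Lambda$-modules. If $\calA=\mod_H$, then $\calC_l$ is defined by $\Hom(H[n],N)=0$ for $n\in[1,r]\setminus\{l\}$, and we are done.

In the case of sheaves fix $A[l]\in\calC_l^{\bd}$. Choose a tilting bundle $E$ with $\Ext^1(E,A)=0$; a sufficiently negative twist of any tilting bundle will do. Choose a simple sheaf $S$ at an ordinary point outside the support of the torsion part of $A$. The conditions
\[
\Hom(E[n],N)=0=\Hom(N,S[n]),\qquad n\in[1,r]\setminus\{l\},
\]
define an open neighbourhood of $A[l]$. Suppose $N$ satisfies them and $N^n=B[n]$ with $n\neq l$. Then $\Hom(B,S)=0$, so $B$ is a torsion sheaf and $\Ext^1(E,B)=0$. As also $\Hom(E,B)=0$, we get $B=0$.
\end{proof}

By~(3), the modules of a given type form a constructible set. Thus every irreducible component of $\mod_\Lambda^{\bd}$ has a well-defined \emph{generic type}.

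A module $M$ is \emph{directing} if there is no chain
\[
M'\to\dots\to\tau X\to *\to X\to\dots\to M''
\]
of nonzero maps between indecomposable modules in which $M'$ and $M''$ are summands of $M$. In particular, no indecomposable $X$ satisfies $[X,M]\ne0\ne[M,\tau X]$. By the main theorem of~\cite{JMS} (compare~\cite{Bak}), the latter property implies that there are a hereditary algebra $H$, a tilting $H$-module $T$ and an injective $H$-module $I$ such that $\End_H(T)^{\mathrm{op}}$ is a quotient of $\Lambda$ and $M\simeq\Hom_H(T,I)$. Passing to this quotient does not change $\ol{\calO(M)}$, and it preserves tameness. So when dealing with directing modules we assume that
\begin{equation}\label{eq_setup}
H=kQ,\qquad \Lambda=\End_H(T)^{\mathrm{op}},\qquad M=\Hom_H(T,I),
\end{equation}
where $Q$ has no oriented cycles and $T=\bigoplus_{a\in\Delta_0}T_a$ is multiplicity free. Put
\[
\calT=\{X\in\mod_H\mid[T,X]^1=0\},\qquad\calF=\{Y\in\mod_H\mid[T,Y]=0\}.
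\]
The sets $\calT^{\bx}$ and $\calF^{\by}$ are open, and $\calF$ is closed under submodules. The functor $\RHom_H(T,-)$ is a derived equivalence. We are in case~(a), with $r=2$, $\calC_1=\Hom_H(T,\calT)$ and $\calC_2=\Ext^1_H(T,\calF)$.

Let
\[
\langle\by,\bx\rangle=\sum_{i\in Q_0}y_ix_i-\sum_{\alpha\in Q_1}y_{s_\alpha}x_{t_\alpha},\qquad q(\by)=\langle\by,\by\rangle,\qquad\be=\bdim I.
\]
Note that $\langle\bdim Y,\be\rangle=[Y,I]\ge0$ for every $H$-module $Y$. The isomorphism $K_0(H)\to K_0(\Lambda)$, $\bz\mapsto(\langle\bdim T_a,\bz\rangle)_a$, identifies $q$ with the Euler form of $\Lambda$, which equals its Tits form~\cite{Bon83}. The Tits form of a tame algebra is nonnegative on nonnegative vectors~\cite{P91}. Hence, if $\Lambda$ is tame, then
\begin{equation}\label{eq_tame}
q(\bz)\ge0\quad\text{whenever }\langle\bdim T_a,\bz\rangle\le0\text{ for all }a\in\Delta_0.
\end{equation}
This applies in particular to the dimension vectors of the modules in $\calF$.

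\section{Slices in module schemes}\label{sect_slice}

In this section $\Lambda$ satisfies (a) or~(b). We adapt the usual construction of transversal slices (compare~\cite{Bon94}) to the subcategories $\calC_i$.

Fix a block diagonal point $N=N^1\oplus\dots\oplus N^r$ of $\mod_\Lambda^{\bd}$ with $N^i\in\calC_i^{\bd_i}$. An element $W$ of the ambient space $\bbA^{N,N}$ has blocks $W^{ij}\in\bbA_{ij}=\bbA^{N^j,N^i}$. Let $\pi(W)$ be its block diagonal part. For $i\ne j$ choose a complement $\bbL_{ij}$ to $\bbB^{N^j,N^i}$ in $\bbA_{ij}$.

Given an open neighbourhood $\calB$ of $N$ in $\prod_i\calC_i^{\bd_i}$, let $\calS\subset\mod_\Lambda^{\bd}$ be the subscheme of block upper triangular $W$ such that $\pi(W)\in\calB$ and $W^{ij}\in\bbL_{ij}$ for $i<j$. We view $\calB$ as a closed subscheme of $\calS$. The torus $(k^*)^r\subset\GL_{\bd}$ acts on $\calS$, multiplying $W^{ij}$ by $\lambda_i/\lambda_j$. The closure of the torus orbit of $W$ contains $\pi(W)$.

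\begin{proposition}\label{prop_slice}
If $\calB$ is small enough, then it is smooth and irreducible, and the following hold.
\begin{enumerate}
\item The action map $\GL_{\bd}\times\calS\to\mod_\Lambda^{\bd}$ is smooth of constant relative dimension.
\item If $W\in\calB$ and $i<j$, then $\bbA_{ij}=\bbL_{ij}\oplus\bbB^{W^{jj},W^{ii}}$. Hence $\bbL_{ij}\cap\bbZ^{W^{jj},W^{ii}}\simeq\Ext^1_\Lambda(W^{jj},W^{ii})$.
\item If $W\in\calS\setminus\calB$, then $[W,W]<[N,N]$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem_layers} the scheme $\prod_i\calC_i^{\bd_i}$ is smooth, which gives the first claim.

(1) Put $\bbL=\bigoplus_i\bbA_{ii}\oplus\bigoplus_{i\neq j}\bbL_{ij}$ and let $\calS'$ be the scheme $\mod_\Lambda^{\bd}\cap\,\bbL$. Since $\bbL+\bbB^{N,N}=\bbA^{N,N}$, the action map $\GL_{\bd}\times\bbL\to\bbA^{N,N}$ is smooth at $(1,N)$. Its base change to $\mod_\Lambda^{\bd}$ is the action map of $\GL_{\bd}\times\calS'$.

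Grade the coordinate ring of $\calS'$ by giving the entries of $W^{ij}$ degree $j-i$. The maximal ideal $\mathfrak m$ of $N$ is homogeneous. For $i>j$ we have $[N^j,N^i]^1=0$, so $\bbL_{ij}\cap\bbZ^{N^j,N^i}=0$. Therefore $\mathfrak m/\mathfrak m^2$, and with it each $\mathfrak m^n/\mathfrak m^{n+1}$, is concentrated in nonnegative degrees. Thus functions of negative degree lie in all powers of $\mathfrak m$. By Krull's intersection theorem, the blocks below the diagonal vanish on a neighbourhood of $N$ in $\calS'$.

Let $\Omega$ be the set of $W\in\calS'$ such that these blocks vanish near $W$ and $\GL_{\bd}\times\bbL\to\bbA^{N,N}$ is smooth at $(1,W)$. It is a torus stable open neighbourhood of $N$. If $\calB\subset\Omega$, then $\calS\subset\Omega$, because the closure of each torus orbit in $\calS$ meets $\calB$. So $\calS=\Omega\cap\pi^{-1}(\calB)$ is an open subscheme of $\Omega$, and (1) follows.

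(2) The map $\bbV^{N^j,N^i}\to\bbA_{ij}/\bbL_{ij}$ induced by $\partial^{W^{jj},W^{ii}}$ is bijective for $W=N$, since $[N^j,N^i]=0$. Hence it is bijective for $W$ near $N$.

(3) By semicontinuity we may assume that $[\pi(W),\pi(W)]\le[N,N]$. Choose $i<j$ with $W^{ij}\ne0$ and $j-i$ minimal. Let $W'$ arise from $W$ by replacing all other off-diagonal blocks with zero. Then $W'$ is the limit of $W$ under a one-parameter subgroup whose weights are constant on $[i,j]$ and strictly decreasing elsewhere. By~(2) and Lemma~\ref{lem_layers}(2), $W'\not\simeq\pi(W)$. Hence $[W,W]\le[W',W']<[\pi(W),\pi(W)]$.
\end{proof}

\section{Schemes of homomorphisms}\label{sect_hom}

In this section we are in the situation~\eqref{eq_setup}. For $\by\in\bbN^{Q_0}$ put $\bx=\by+\be$ and
\[
\bbV=\prod_{i\in Q_0}\Hom_k(k^{y_i},k^{x_i}),\qquad\bbE=\mod_H^{\by}\times\mod_H^{\bx}\times\bbV.
\]
Let $\calH=\calH(\by)$ be the subscheme of the affine space $\bbE$ consisting of the triples $(Y,X,f)$ with
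\[
X_\alpha f_{s_\alpha}=f_{t_\alpha}Y_\alpha\qquad(\alpha\in Q_1).
\]
These are $c=\sum_\alpha y_{s_\alpha}x_{t_\alpha}$ scalar equations. For injective $f$ they are independent linear equations in $(Y,X)$. So the triples with $f$ injective form a smooth irreducible open subscheme of $\calH$, of codimension $c$ in $\bbE$. We denote its closure by $\calZ=\calZ(\by)$.

Every $\Lambda$-module with the same dimension vector $\bd$ as $M$ has the form considered in the next proposition, for some $\by$.

\begin{proposition}\label{prop_model}
Let $X^0\in\calT^{\bx}$, $Y^0\in\calF^{\by}$ and
\[
N=\Hom_H(T,X^0)\oplus\Ext^1_H(T,Y^0).
\]
Then $N\in\ol{\calO(M)}$ if and only if $(Y^0,X^0,0)\in\calZ$. In this case $(\ol{\calO(M)},N)$ and $(\calZ,(Y^0,X^0,0))$ are smoothly equivalent.
\end{proposition}

\begin{proof}
Take $\calB$ and $\calS$ for $N$ as in Proposition~\ref{prop_slice}. We compare first the bases, and then the fibres, of $\calH\to\mod_H^{\by}\times\mod_H^{\bx}$ and $\calS\to\calB$.

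For an $H$-module $X$ the map $\partial^{T,X}:\bbV^{T,X}\to\bbA^{T,X}$ is a homomorphism between $\Lambda$-modules which depend only on $\bdim X$. It is surjective on $\calT$ and injective on $\calF$. Hence
\[
U(X)=\Ker\partial^{T,X}=\Hom_H(T,X),\quad V(Y)=\Coker\partial^{T,Y}=\Ext^1_H(T,Y)
\]
are vector bundles of $\Lambda$-modules over $\calF^{\by}\times\calT^{\bx}$. Let $\calP\to\calF^{\by}\times\calT^{\bx}$ be the principal $\GL_{\bd_1}\times\GL_{\bd_2}$-bundle of their $\Delta_0$-graded bases. We obtain an equivariant morphism $\beta:\calP\to\calC_1^{\bd_1}\times\calC_2^{\bd_2}$ of smooth varieties.

The image of the differential of $\beta$ contains the tangent space to the orbit. A first order deformation of $X$ is a self-extension of $X$, and the induced deformation of $U(X)$ is its image under $\Hom_H(T,-)$. The same holds for $Y$ and $\Ext^1_H(T,-)$. These functors induce bijections on the groups $\Ext^1$, so the differential is surjective and $\beta$ is smooth. We replace $\calP$ by an affine open subset which is mapped to $\calB$ and contains a point lying over both $(Y^0,X^0)$ and $N$.

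For $f\in\Hom_H(Y,X)$ the object $\RHom_H(T,\cone f)$ is the complex
\[
\bbV^{T,Y}\xrightarrow{(f_*,\,-\partial)}\bbV^{T,X}\oplus\bbA^{T,Y}\xrightarrow{\partial+f_*}\bbA^{T,X}.
\]
Its only cohomology $W(f)$ is in the middle, and there is an exact sequence
\[
0\to U(X)\to W(f)\to V(Y)\to0.
\]
This sequence is the image of the triangle $X\to\cone f\to Y[1]\to X[1]$ under a derived equivalence. So taking its class is a bijection $\Hom_H(Y,X)\to\Ext^1_\Lambda(V(Y),U(X))$.

Over $\calP$ choose sections $\sigma$ of $\bbA^{T,Y}\to V(Y)$ and $\eta$ of $\partial^{T,X}$, as maps of $\Delta_0$-graded vector bundles. Then $v\mapsto(-\eta f_*\sigma v,\sigma v)$ induces a linear section of $W(f)\to V(Y)$. For $\alpha\in\Delta_1$ there is a unique bundle map $h_\alpha$ with $\alpha\sigma-\sigma\alpha=\partial^{T,Y}h_\alpha$. The cocycle belonging to our section is
\[
f_*h_\alpha-\alpha\eta f_*\sigma+\eta f_*\sigma\alpha\qquad(\alpha\in\Delta_1).
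\]
This expression is regular on $\calP$ and linear in $f$. After composing with the projection $1-\eta\partial^{T,X}$ onto $U(X)$, it defines an element of $\bbA_{12}$ for every $f\in\bbV$. We project this element to $\bbL_{12}$ along $\bbB^{V(Y),U(X)}$. The result is a map of vector bundles
\[
\varphi:\calP\times\bbV\to\calP\times\bbL_{12}
\]
which on each fibre sends $\Hom_H(Y,X)$ bijectively onto $\bbL_{12}\cap\bbZ^{V(Y),U(X)}$.

The bundle map $(\varphi,\partial^{Y,X})$ is injective on all fibres, so it has a left inverse $\psi$. Then $\varphi$ and $\psi(-,0)$ are mutually inverse morphisms between the reductions of
\[
\calP\times_{\mod_H^{\by}\times\mod_H^{\bx}}\calH\qquad\text{and}\qquad\calP\times_{\calB}\calS.
\]
Call this reduced scheme $\calR$. By Proposition~\ref{prop_slice}(1), $\GL_{\bd}\times\calR$ maps smoothly both to $\calH_{\mathrm{red}}$ and to $(\mod_\Lambda^{\bd})_{\mathrm{red}}$. It has a point lying over $(Y^0,X^0,0)$ and $N$.

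A point lying over $(Y,X,f)$ is sent to a module isomorphic to $W(f)$. This module is isomorphic to $M$ if and only if $f$ is injective with cokernel $I$. Since $[I,I]^1=0$, such triples form a dense open subset of $\calZ$. Hence $\calZ$ and $\ol{\calO(M)}$ have the same preimage in $\GL_{\bd}\times\calR$, and the claim follows.
\end{proof}

The next lemma reduces the study of $\calZ$ to points with $f=0$.

\begin{lemma}\label{lem_cancel}
Let $(Y,X,f)\in\calH(\by)$ and $\by'=\bdim\Ker f$. This point has an open neighbourhood isomorphic to the product of a smooth irreducible variety and $\calH(\by')$. The projection to $\calH(\by')$ sends $(Y,X,f)$ to $(\Ker f,\Coker f,0)$ and preserves the dimension vector of the kernel of the homomorphism. In particular, $\calZ(\by)$ corresponds to the preimage of $\calZ(\by')$.
\end{lemma}

\begin{proof}
Choose bases in which $f=\diag(1,0)$ at each vertex. Consider the open set where the upper left blocks of the homomorphism are invertible. There we have unique factorizations
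\[
\begin{bmatrix}*&0\\ *&1\end{bmatrix}
\begin{bmatrix}1&0\\0&f'\end{bmatrix}
\begin{bmatrix}1&*\\0&1\end{bmatrix}
\]
with invertible outer factors. Using these factors as base changes, we split off a smooth factor and are left with the homomorphisms $\diag(1,f')$. For them the equations read
\[
X_\alpha^{11}=Y_\alpha^{11},\quad Y_\alpha^{12}=X_\alpha^{12}f'_{s_\alpha},\quad X_\alpha^{21}=f'_{t_\alpha}Y_\alpha^{21},\quad X_\alpha^{22}f'_{s_\alpha}=f'_{t_\alpha}Y_\alpha^{22}.
\]
They define the product of an affine space and $\calH(\by')$.
\end{proof}

Put $\calZ_0=\calZ\cap\{f=0\}$. Since $\calZ$ is stable under scaling of $f$, this is also the image of $\calZ$ in $\mod_H^{\by}\times\mod_H^{\bx}$, so it is irreducible. Let $h$ be the minimum of $[Y,X]$ on $\calZ_0$. We call an $H$-module $K$ \emph{minimal} if $[K,K]\le[Y,Y]$ for all $Y$ with $\bdim Y=\bdim K$.

\begin{lemma}\label{lem_bundle}
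Let $K\in\mod_H^{\by}$ be minimal.
\begin{enumerate}
\item Over the open subset of $\calZ_0$ where $[Y,X]=h$, the variety $\calZ$ is a vector bundle with fibres $\Hom_H(Y,X)$. Moreover, $h\ge[K,K]$.
\item If $\langle\by,\be\rangle=0$, then $(K,K\oplus I,0)$ is a regular point of $\calZ$.
\end{enumerate}
\end{lemma}

\begin{proof}
Over this open subset the spaces $\Hom_H(Y,X)$ form an irreducible vector bundle, which contains the corresponding part of $\calZ$. So it contains a triple $(Y,X,f)$ with $f$ injective, and therefore it lies in $\calZ$. For such a triple $h=[Y,X]\ge[Y,Y]\ge[K,K]$.

In~(2) we have $(K,K\oplus I)\in\calZ_0$ and $[K,K\oplus I]=[K,K]\le h$, so (1) applies at this point. Its fibre contains the inclusion $K\to K\oplus I$, which is a regular point of $\calZ$. Hence all points of the fibre are regular.
\end{proof}

Finally we count jets. For $m\ge1$ let $R_m=k[\varepsilon]/(\varepsilon^m)$. We view $\calH(R_m)$ as a closed subset of the $k$-vector space $\bbE(R_m)$. The reduction of a jet modulo $\varepsilon$ is called its \emph{origin}.

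Let $(Y,X,f)\in\calH(R_m)$. In suitable bases $f_i$ is an $x_i\times y_i$ diagonal matrix with entries $\varepsilon^\nu$, $\nu\in[0,m]$. For $l\in[1,m]$ let $y^l_i$ be the number of these entries with $\nu\ge l$. Then $\by\ge\by^1\ge\dots\ge\by^m$. We denote by $\calJ(\by^1,\dots,\by^m)$ the set of jets with given invariants.

\begin{lemma}\label{lem_jets}
The set $\calJ(\by^1,\dots,\by^m)$ is irreducible and locally closed. Its codimension in $\bbE(R_m)$ is
\[
mc+\sum_{l\in[1,m]}\bigl(q(\by^l)+\langle\by^l,\be\rangle\bigr).
\]
If $(\ol Y,\ol X,\ol f)$ is the origin of one of its elements, then $\ol Y$ has submodules $Y^1\supset\dots\supset Y^m$ with $\bdim Y^l=\by^l$.
\end{lemma}

\begin{proof}
Let $f$ be diagonal as above. Assign to each row and column of $f_i$ the exponent of its diagonal entry, and to the last $e_i$ rows the exponent $m$. For vertices $i$ and $j$ consider the map
\begin{gather*}
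\delta_{ij}:\Hom(R_m^{y_i},R_m^{y_j})\oplus\Hom(R_m^{x_i},R_m^{x_j})\to\Hom(R_m^{y_i},R_m^{x_j}),\\
(\phi,\psi)\mapsto\psi f_i-f_j\phi.
\end{gather*}
Each entry of a matrix in the target belongs to a column of $f_i$ and a row of $f_j$, say with exponents $\nu$ and $\nu'$. The image of $\delta_{ij}$ consists of the matrices in which every such entry is divisible by $\varepsilon^{\min(\nu,\nu')}$. Hence
\[
\dim_k\Coker\delta_{ij}=\sum_l y_i^l(y_j^l+e_j).
\]

The stabilizer of $f_i$ in the connected group $\GL_{y_i}(R_m)\times\GL_{x_i}(R_m)$ is open in $\Ker\delta_{ii}$. So the orbit of $f_i$ has codimension $\dim_k\Coker\delta_{ii}$. Our set is a vector bundle over the product of these orbits, with fibre $\bigoplus_\alpha\Ker\delta_{s_\alpha t_\alpha}$. Its codimension is therefore
\[
\sum_i\dim_k\Coker\delta_{ii}+mc-\sum_\alpha\dim_k\Coker\delta_{s_\alpha t_\alpha}=mc+\sum_l\langle\by^l,\by^l+\be\rangle.
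\]
For the last claim let $Y^l$ be the image of $f^{-1}(\varepsilon^lX)$ in $\ol Y=Y/\varepsilon Y$.
\end{proof}

\section{Proof of Theorem~\ref{thm_one}}

Components for a product of algebras are products of components, so we may assume that $\Lambda$ satisfies (a) or~(b). Let $\calX$ be an irreducible component of $\mod_\Lambda^{\bd}$, and let $\calD\subset\calX$ be a $\GL_{\bd}$-stable irreducible closed subset of codimension one. The components of the singular locus of $\calX$ are $\GL_{\bd}$-stable, so it suffices to find a regular point of $\calX$ in $\calD$.

Choose a block diagonal $N\in\calD$ with $[N,N]$ minimal on $\calD$, and take $\calB\subset\calS$ as in Proposition~\ref{prop_slice}. By part~(3) of that proposition, $\calD\cap\calS\subset\calB$. Fix an irreducible component $D$ of $\calD\cap\calS$.

By part~(1), the scheme $\calX\cap\calS$ is reduced, and its regular points are regular points of $\calX$. Let $E$ be an irreducible component of $\calX\cap\calS$ containing $D$. Again by part~(1), $E$ is a component of $\calS$, the set $\GL_{\bd}\cdot E$ is dense in $\calX$, and $\dim E=\dim D+1$. We show that $E$ is unique, and that it is regular at the general point of $D$. This will finish the proof.

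The set $E$ is torus stable. Hence $E\cap\calB=\pi(E)$ is an irreducible closed set between $D$ and $E$, and there are two cases.

Suppose first that $\pi(E)=E$. Then $E=\calB$, since $\calB$ is irreducible and $E$ is a component of $\calS$. So $E$ is smooth, and the generic type of $\calX$ is the type of $N$.

Suppose now that $\pi(E)=D$. The general fibre of $E\to D$ has dimension one. A point with two nonzero blocks above the diagonal has a torus orbit of dimension at least two, contained in a fibre of $\pi$. As $E$ is irreducible, there are $i<j$ such that all off-diagonal blocks other than $W^{ij}$ vanish on $E$.

Let $D^\circ\subset D$ be a smooth dense open subset on which $[W^{jj},W^{ii}]^1$ is constant. The points
\[
W+Z,\qquad W\in D^\circ,\quad Z\in\bbL_{ij}\cap\bbZ^{W^{jj},W^{ii}},
\]
form a vector bundle over $D^\circ$. It is an irreducible subset of $\calS$ containing $E\cap\pi^{-1}(D^\circ)$, hence it equals this set. Thus $E$ is regular along $D^\circ$, and it is determined by $D$ and $(i,j)$. The general point of $E$ is the direct sum of a nonsplit extension of $W^{jj}$ by $W^{ii}$ and of the remaining diagonal blocks. By Lemma~\ref{lem_layers}(2), the generic type of $\calX$ differs from the type of $N$ exactly in positions $i$ and $j$.

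Thus the generic type of $\calX$ determines which case occurs, and in the second case it determines $(i,j)$. So $E$ is unique.\qed

\section{Proof of Theorem~\ref{thm_two}}

Let $Q$ be the quiver with vertices $0,\dots,6$ arranged in four layers
\[
\{0\},\qquad\{1,2\},\qquad\{3,4\},\qquad\{5,6\},
\]
with one arrow from each vertex to each vertex of the next layer. Let $P_i$ be the indecomposable projective modules over $H=kQ$. The numbers $n_i=[P_i,P_0]$ are $1,1,1,2,2,4,4$. Put $T_0=P_0$. For $i\in[1,6]$ define $T_i$ by the exact sequence
\[
0\to P_i\to P_0^{n_i}\to T_i\to0,
\]
whose first map is given by a basis of $\Hom_H(P_i,P_0)$. Let $T=\bigoplus_iT_i$.

By construction $[T,P_0]^1=0$. Since $H$ is hereditary, $[T,X]^1=0$ for every module $X$ generated by $P_0$, in particular for $X=T$. The above sequences now show that $T$ is tilting. We have $[T_i,T_i]=q(\bdim T_i)=1$, and the vectors $\bdim T_i$ are distinct, so $T$ is multiplicity free with indecomposable summands $T_i$. The class $\calT$ contains the modules generated by $P_0$, and $\calF$ contains the modules vanishing at the vertex $0$.

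Let $I$ be the simple injective module at $0$, and define $\Lambda$ and $M$ by~\eqref{eq_setup}. Then $M$ is indecomposable of dimension vector $(n_i)$. A cycle of nonzero nonisomorphisms between indecomposable $\Lambda$-modules through $M$ would give such a cycle through $I$ in $D^b(\mod_H)$, and hence in $\mod_H$. This is impossible, as $I$ is simple injective. So $M$ is directing.

We describe an open part of $\calZ(\by)$ for $\by=(0,1,1,2,2,1,1)$. The two arrows starting at $0$ give two coordinates of $X$ which occur in no equation. We require them to be nonzero and omit this smooth factor. For $m\in\{3,4\}$ the remaining maps of $X$ form $2\times2$ matrices
\[
A_m=(a^m_{ij}):X_1\oplus X_2\to X_m,\qquad B_m:X_m\to X_5\oplus X_6.
\]
Let $A'_m$ and $B'_m$ be the corresponding matrices of $Y$. Write $p_1,p_2,r_1,r_2$ for the scalars $f_1,f_2,f_5,f_6$. The equations of $\calH$ are
\[
A_m\diag(p_1,p_2)=f_mA'_m,\qquad B_mf_m=\diag(r_1,r_2)B'_m.
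\]

Restrict to the open set where $\det B_m$, $(A'_m)_{11}$ and $(B'_m)_{12}$ are nonzero. There is a unique base change in $X_m$, and a unique lower triangular base change in $Y_m$, after which
\[
B_m=1,\qquad
A'_m=\begin{bmatrix}1&u_m\\0&\alpha_m\end{bmatrix},\qquad
B'_m=\begin{bmatrix}\gamma_m&1\\\beta_m&v_m\end{bmatrix}.
\]
These base changes depend regularly on the point. So, after omitting another smooth factor, we may assume that the matrices have this form. Put
\[
C_m=(c^m_{ij})=B'_mA'_m=
\begin{bmatrix}\gamma_m&\gamma_mu_m+\alpha_m\\\beta_m&\beta_mu_m+v_m\alpha_m\end{bmatrix}.
\]
We can replace the coordinates $\alpha_m,\beta_m,\gamma_m$ by the entries of $C_m$, subject to the single relation
\[
c^m_{22}-u_mc^m_{21}-v_mc^m_{12}+u_mv_mc^m_{11}=0.
\]
The equations of $\calH$ become $f_m=\diag(r_1,r_2)B'_m$ and
\begin{equation}\label{eq_example}
a^m_{ij}p_j=r_ic^m_{ij}\qquad(i,j\in[1,2],\ m\in\{3,4\}).
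\end{equation}

We regard $b=(A_3,u_3,v_3,A_4,u_4,v_4)\in k^{12}$ as a parameter. It defines two linear forms on the space of $2\times2$ matrices $\rho$:
\[
\ell_m(\rho)=a^m_{22}\rho_{22}-u_ma^m_{21}\rho_{21}-v_ma^m_{12}\rho_{12}+u_mv_ma^m_{11}\rho_{11}.
\]
Every pair of linear forms arises in this way. Hence there is a dense open set $\calU\subset k^{12}$ on which the following hold:
\begin{itemize}
\item $A_3$ and $A_4$ are invertible and have no zero entries;
\item $\ell_3=\ell_4=0$ is a line in $\mathbb P^3$ which meets the smooth quadric $\det\rho=0$ in exactly two points $[\rho']$ and $[\rho'']$;
\item $\rho'$ and $\rho''$ have no zero entries.
\end{itemize}
Consider the vector bundle of rank four
\[
\calV=\{(b,\rho,r_1,r_2)\mid b\in\calU,\ \ell_3(\rho)=\ell_4(\rho)=0\}.
\]
The formulas $c^m_{ij}=a^m_{ij}\rho_{ij}$, $p_j=r_1\rho_{1j}$ and $f_m=\diag(r_1,r_2)B_m'$ embed $\calV$ as a closed subvariety of our coordinate space over $\calU$.

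For $b\in\calU$, a solution of~\eqref{eq_example} has $f$ injective if and only if all $p_j$ and $r_i$ are nonzero. Indeed, in that case $C_m$ is invertible, hence so are $B'_m$ and $f_m$. Such a solution lies in $\calV$, with $\rho_{ij}=p_j/r_i$. Therefore our part of $\calZ$ is the closure in $\calV$ of the set given by
\[
r_1\rho_{11}=r_2\rho_{21}\ne0,\qquad r_1\rho_{12}=r_2\rho_{22}\ne0.
\]
These conditions force $\rho$ to have rank one. So they say that $(\rho,(r_1,r_2))$ belongs to
\[
\bigl(k^*\rho'\times k^*(\rho'_{21},\rho'_{11})\bigr)\cup\bigl(k^*\rho''\times k^*(\rho''_{21},\rho''_{11})\bigr).
\]
The vectors $(\rho'_{21},\rho'_{11})$ and $(\rho''_{21},\rho''_{11})$ are linearly independent. Otherwise $\rho'$ and $\rho''$ would have the same column space, and the whole line would lie on the quadric.

Pass to the \'etale double cover of $\calU$ which orders the two intersection points. The closure then becomes the union of two complementary subbundles of rank two in $\calV$. Thus at the points of the zero section $\calZ$ is smoothly equivalent to $(k^2\times0)\cup(0\times k^2)$ at the origin.

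At such a point $f=0$ and $Y\in\calF$. Moreover, $X$ is generated by $X_0$, so $X\in\calT$. By Proposition~\ref{prop_model}, $\ol{\calO(M)}$ has the same singularity. The union of the two planes is singular in codimension two and has two branches. Its local ring at the origin has dimension two and depth one. This gives the remaining assertions.\qed

\section{Proof of Theorem~\ref{thm_three}}

We are in the situation~\eqref{eq_setup} with $\Lambda$ tame, so \eqref{eq_tame} holds. Let $\bbE^\circ\subset\bbE$ be the open set where $Y\in\calF$, and put $\calZ^\circ=\calZ\cap\bbE^\circ$. By Proposition~\ref{prop_model} it suffices to prove both assertions for the varieties $\calZ^\circ$. We need the following consequence of tameness.

\begin{lemma}\label{lem_isotropic}
Let $Y^1\supset\dots\supset Y^m\supset Y^{m+1}=0$ be modules in $\calF$ whose dimension vectors $\by^l$ satisfy $q(\by^l)=0$. Then there are $H$-modules $B^l$ of dimension vectors $\by^l-\by^{l+1}$ such that $B^1\oplus\dots\oplus B^m$ is minimal.
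\end{lemma}

\begin{proof}
The nonempty open set $\calF^{\by^l}$ contains a minimal module. There are no extensions between different members of its decomposition into indecomposables, since a nonsplit extension would produce a module with a smaller endomorphism ring. Hence the dimension vectors $\beta$ of these summands satisfy $\sum q(\beta)\le q(\by^l)=0$. By~\eqref{eq_tame} all $q(\beta)$ vanish. By Kac's theorem~\cite{K80} the vectors $\beta$ are positive imaginary roots.

Any two positive imaginary roots satisfy $\langle\beta,\beta'\rangle+\langle\beta',\beta\rangle\le0$. Indeed, the Weyl group preserves the set of these roots, and it moves $\beta$ to a vector which pairs nonpositively with all simple roots~\cite[Proposition~5.2]{K90}. So $\bz=\sum_l\by^l$ satisfies $q(\bz)\le0$, and $q(\bz)=0$ by~\eqref{eq_tame}.

Let $T'$ be the sum of those $T_a$ for which $\langle\bdim T_a,\bz\rangle=0$. Since $\langle\bdim T_a,\by^l\rangle=-[T_a,Y^l]^1\le0$, all $Y^l$ belong to
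\[
T'^\perp=\{Y\in\mod_H\mid[T',Y]=0=[T',Y]^1\}.
\]
Let $\bv\in\bbZ^{Q_0}$ satisfy $\langle\bdim T_a,\bv\rangle=0$ for all summands $T_a$ of $T'$. For large $n$ we can apply~\eqref{eq_tame} to $n\bz\pm\bv$, and we obtain
\[
2q(\bv)=q(n\bz+\bv)+q(n\bz-\bv)\ge0.
\]

As $[T',T']^1=0$, the category $T'^\perp$ is closed under kernels, cokernels and extensions, and it is equivalent to the category of representations of a quiver $Q'$ without oriented cycles~\cite{GL}. We have just shown that the quadratic form of $Q'$ is positive semidefinite. So $Q'$ is a disjoint union of Dynkin and Euclidean quivers. The dimension vectors over $Q'$ of the modules $Y^l$ lie in the radical of this form. Hence so do those of $Y^l/Y^{l+1}$, which are therefore sums of minimal imaginary roots of Euclidean components.

For each such root there are infinitely many representations of that dimension vector with endomorphism ring $k$ and with no homomorphisms or extensions between different ones. Thus we can choose the modules $B^l$ so that $K=\bigoplus_lB^l$ is a direct sum $K_1\oplus\dots\oplus K_n$ of nonzero modules with $[K,K]=n$ and $[K_i,K_j]^1=0$ for $i\ne j$. The action map
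\[
\GL_{\by^1}\times\prod_i\mod_H^{\bdim K_i}\to\mod_H^{\by^1}
\]
has surjective differential at $(1,K)$, so it is dominant. Hence the general module of dimension vector $\by^1$ has at least $n$ summands, and $K$ is minimal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_three}(1)]
Suppose that $D$ is an irreducible component of the singular locus of $\calZ^\circ$ of codimension at most two. Apply Lemma~\ref{lem_cancel} at a general point of $D$. Since $\Ker f\in\calF$, this allows us to assume that $D\subset\calZ_0$.

We have $\by\ne0$, as $\calZ(0)$ is an affine space. By Lemma~\ref{lem_bundle}(1), $\calZ_0$ has codimension $h\ge1$ in $\calZ$, and its general point is regular in $\calZ$. Hence $h=1$ and $D$ has codimension one in $\calZ_0$.

Since $\dim\bbV-c=\langle\by,\bx\rangle$, the codimension of $\calZ_0$ in $\mod_H^{\by}\times\mod_H^{\bx}$ is $1-\langle\by,\bx\rangle$. On the other hand, $\langle\by,\bx\rangle=q(\by)+\langle\by,\be\rangle$ is a sum of two nonnegative numbers. So it equals $0$ or $1$.

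If $\langle\by,\bx\rangle=1$, then $\calZ_0$ is an affine space. The line bundle of Lemma~\ref{lem_bundle} defines a rational map $\calZ_0\dashrightarrow\mathbb P(\bbV)$, which is regular outside a set of codimension at least two. Over its domain $\calZ$ is the corresponding line subbundle of the trivial bundle, so it is smooth there. The domain meets $D$, a contradiction.

Now let $\langle\by,\bx\rangle=0$, so that $q(\by)=0$. Every component of $\calH\cap\bbE^\circ$ has codimension at most $c$. By Lemma~\ref{lem_jets} with $m=1$, it is the closure of a set $\calJ(\by')\cap\bbE^\circ$ with $q(\by')=0$. If $\by'\notin\{0,\by\}$, then Lemma~\ref{lem_isotropic}, applied to $Y\supset\Ker f$, gives a decomposable minimal module of dimension vector $\by$. This contradicts $h=1$. Hence, inside $\bbE^\circ$, the set $\calH$ is the union of $\calZ$ and $\{f=0\}$.

It follows that the fibre of $\calZ$ over each $(Y,X)\in D$ is the whole space $\Hom_H(Y,X)$. The preimage of $D$ has dimension at most $\dim\calZ-1=\dim D+1$, so $[Y,X]=1$ at the general point of $D$. Near this point $\calZ$ is a line bundle over $\calZ_0$, so its singular locus is a union of fibres. This is impossible, because its component $D$ lies in the zero section.
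\end{proof}

For the second assertion we use a jet criterion. It is a version of the known fact that Mather--Jacobian canonical singularities are rational (see~\cite{dFD}), and we include a short derivation.

\begin{proposition}\label{prop_criterion}
Let $k$ have characteristic zero. Let $Z$ be an irreducible closed subvariety of codimension $c$ in a smooth variety $A$, and let $\Sigma$ be its singular locus. Assume that, for every $m\ge1$, the jets in $Z(R_m)$ with origin in $\Sigma$ form a set of codimension greater than $mc$ in $A(R_m)$. Then $Z$ is normal and has rational singularities.
\end{proposition}

\begin{proof}
We may assume that $A$ is affine, that $c>0$ and, by the Lefschetz principle, that $k=\mathbb C$. Take a log resolution $A'\to A$ of the ideal $\mathfrak b$ of $Z$. For a component $E$ of its normal crossing divisor put $a(E)=1+\ord_EK_{A'/A}$ and $m(E)=\ord_E\mathfrak b$. Let $E_0$ be the divisor obtained by blowing up the generic point of $Z$, so that $a(E_0)=c$ and $m(E_0)=1$.

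We claim that $a(E)>c\,m(E)$ for $E\neq E_0$. If the image of $E$ is not contained in $\Sigma$, this is the usual calculation for the blow-up of a smooth subvariety. Otherwise $m=m(E)\ge1$. By~\cite[Theorem~2.1]{ELM}, the arcs on $A'$ which meet $E$ transversally and miss the other components map onto a cylinder of codimension $a(E)$ in the arc space of $A$. The arcs of this cylinder have order $m$ along $\mathfrak b$ and origin in $\Sigma$. Their truncations modulo $\varepsilon^m$ lie in the set from our assumption, so $a(E)>mc$.

Let $g_0,\dots,g_c$ be general linear combinations of generators of $\mathfrak b$, and put $\Gamma=\frac{c}{c+1}\sum_i\operatorname{div}(g_i)$. By Bertini's theorem $A'$ is a log resolution of $(A,\Gamma)$. On it $E_0$ has log discrepancy zero, and all other divisors have positive log discrepancy. Thus $(A,\Gamma)$ is log canonical and $Z$ is its only log canonical centre. A minimal log canonical centre of an affine log canonical pair is normal and has rational singularities. This is Kawamata's theorem~\cite{Kaw}, in the local form of~\cite[Theorem~7.2]{FG}.
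\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_three}(2)]
We verify the assumption of Proposition~\ref{prop_criterion} for $\calZ^\circ\subset\bbE^\circ$. Let $\Sigma$ be the singular locus of $\calZ$. Since $\calZ(R_m)\subset\calH(R_m)$, it suffices to consider a set $\calJ=\calJ(\by^1,\dots,\by^m)$ which contains a jet with origin in $\bbE^\circ$. We must show that the jets of $\calJ$ with origin in $\Sigma$ have codimension greater than $mc$ in $\bbE(R_m)$.

By Lemma~\ref{lem_jets}, the $\by^l$ are the dimension vectors of a chain of modules in $\calF$. So all numbers $q(\by^l)$ and $\langle\by^l,\be\rangle$ are nonnegative. If one of them is positive, then $\calJ$ itself has codimension greater than $mc$.

Otherwise $\calJ$ is irreducible of codimension $mc$, and it is enough to find one jet in $\calJ$ with origin outside $\Sigma$. Take $B^1,\dots,B^m$ from Lemma~\ref{lem_isotropic} and let $K$ be their direct sum. Let $B^0$ be any module of dimension vector $\by-\by^1$. Put
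\[
Y=(B^0\oplus K)\otimes R_m,\quad X=(B^0\oplus K\oplus I)\otimes R_m,\quad f=\bigoplus_{l\in[0,m]}\varepsilon^l\Id_{B^l}.
\]
This jet belongs to $\calJ$. At its origin the homomorphism has kernel $K$ and cokernel $K\oplus I$. Since $K$ is minimal and $\langle\by^1,\be\rangle=0$, Lemmas~\ref{lem_bundle}(2) and~\ref{lem_cancel} show that the origin is a regular point of $\calZ$.
\end{proof}

\end{document}
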